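\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\eps}{\varepsilon}

\title{Ryser's Theorem for Non-square Symmetric $\brho$-latin Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a symmetric $r\times s$ rectangle with $r\le s\le n$. We ask when $L$ extends to a symmetric $n\times n$ array with a prescribed diagonal, in which no symbol is repeated in a row and each symbol $\ell$ occurs $\rho_\ell$ times. Bahmanian and Hilton settled the case $r=s$. We give necessary and sufficient conditions for every $s$, provided that $n$ is large and each symbol is to occur at least $4r+\eps n$ times besides its occurrences in the new diagonal cells. For latin squares we extend the theorems of Cruse and of Andersen and Hoffman to all $r\times s$ rectangles with $r\le(1/4-\eps)n$. For $s=n$, Bryant and Rodger had treated $r\le2$. The constant $1/4$ cannot be replaced by anything larger than $(3-\sqrt3)/4\approx0.317$, and the unrestricted problem is NP-complete.
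\end{abstract}

\section{Introduction}

We write $[k]=\{1,\dots,k\}$ and fix integers $\brho=(\rho_1,\dots,\rho_k)$ with $1\le\rho_\ell\le n$ and $\sum_\ell\rho_\ell=n^2$. An array with entries in $[k]$ is a \emph{$\brho$-latin rectangle} if no row or column repeats a symbol and each symbol $\ell$ is used at most $\rho_\ell$ times. If the array is $n\times n$, it is a \emph{$\brho$-latin square}. The prefix $\brho$ is dropped when $k=n$, in which case every $\rho_\ell$ equals $n$. For $r\le s$, an $r\times s$ rectangle $L$ is \emph{symmetric} if $L_{ij}=L_{ji}$ for $i,j\in[r]$. Our subject is the first problem of Bahmanian and Hilton \cite{BH}.

\begin{question}\label{prob}
Which symmetric $r\times s$ $\brho$-latin rectangles extend to symmetric $\brho$-latin squares of order $n$?
\end{question}

Let $e_\ell$ count the occurrences of $\ell$ in the first $r$ columns of $L$. A \emph{diagonal tail} is a sequence of symbols $D=(D_{r+1},\dots,D_n)$, intended for the last $n-r$ diagonal cells, such that $D_j$ is not in column $j$ of $L$ for $r<j\le s$. Let $d_\ell$ be the number of its terms equal to $\ell$. For square latin rectangles there is a classical answer, the symmetric counterpart of Ryser's theorem \cite{Ry}.

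\begin{theorem}[Cruse \cite{Cr}; Andersen \cite{An}, Hoffman \cite{Ho}]\label{classical}
A symmetric $r\times r$ latin rectangle extends to a symmetric latin square of order $n$ if and only if $e_\ell\ge2r-n$ for all $\ell$ and at least $r$ symbols satisfy $e_\ell\equiv n\pmod2$. It has such an extension with tail $D$ if and only if $e_\ell\ge2r-n+d_\ell$ and $e_\ell+d_\ell\equiv n\pmod 2$ for all $\ell$.
\end{theorem}

Bahmanian and Hilton \cite{BH} generalized this to arbitrary $\brho$. Bahmanian and Johnsen-Yu \cite{BJ} went on to equitable arrays, in which a symbol may be repeated in a row. Both papers require $r=s$. Without symmetry, the extension problem for $\brho$-latin rectangles was solved in \cite{GHHO,Ba22}.

Much less is known about Problem \ref{prob} when $r<s$. Bryant and Rodger \cite{BR} solved the latin case with $s=n$ and $r\le2$, and we know of no earlier solution for $s=n$ and any fixed $r\ge3$. General existence theory for designs \cite{Ke} can be expected to cover the latin case when $r/n$ is below a very small unspecified constant. The completion theorems for sparse partial latin squares \cite{BKLOT,HC,ABLP} concern squares that need not be symmetric, and do not allow full rows.

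Given $L$ and $D$, let $P$ be the partially filled $n\times n$ array consisting of $L$, its transpose and $D$. A \emph{completion} of $P$ is a symmetric $\brho$-latin square containing $P$. Put
\[
\sigma_\ell=\rho_\ell-(\text{number of occurrences of $\ell$ in $P$}),\qquad c_\ell=|\{j>s: D_j\ne\ell\}|.
\]
For a set $I$ of rows, $\mu_I(\ell)$ is the number of rows of $P$ in $I$ that miss $\ell$.

Suppose that $P$ has a completion. The empty cells of $P$ come in symmetric pairs, so
\begin{equation}\label{par}
\sigma_\ell\equiv0\pmod2\qquad\forall\ell\in[k].
\end{equation}
Join each row $i\in[s]$ to the symbols that are added to it. This gives a simple bigraph $\Theta$ between $[s]$ and $[k]$ such that
\begin{equation}\label{deg}
\text{row $i$ is joined only to symbols it misses in $P$,}\quad
\deg_\Theta(i)=\begin{cases}n-s&\text{if }i\le r,\\ n-r-1&\text{if }i>r.\end{cases}
\end{equation}
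Let $\ell$ have $a_\ell$ neighbors in $[r]$ and $b_\ell$ neighbors in $[s]\setminus[r]$. Then $\ell$ is added $\sigma_\ell-a_\ell-b_\ell$ times to the last $n-s$ rows. These occurrences include the mirror images of the $a_\ell$ new occurrences in the first $r$ rows, and only $c_\ell$ rows can receive them. Hence
\begin{equation}\label{sym}
a_\ell\le\sigma_\ell-a_\ell-b_\ell\le c_\ell\qquad\forall\ell\in[k].
\end{equation}
We call $P$ \emph{admissible} if \eqref{par} holds and some $\Theta$ satisfies \eqref{deg} and \eqref{sym}. For a fully prescribed tail, the main theorem of \cite{BH} is equivalent to the following; there the existence of $\Theta$ is expressed by Hall-type inequalities.

\begin{theorem}[{\cite[Theorem 1.3 and its proof]{BH}}]\label{BHthm}
If $r=s$, then $P$ has a completion if and only if it is admissible.
\end{theorem}

Our main result carries this criterion to rectangles of every shape.

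\begin{theorem}\label{main}
For every $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$ and $r\le s\le n$. If
\begin{equation}\label{hyp}
\rho_\ell-d_\ell\ge4r+\eps n\qquad\forall\ell\in[k],
\end{equation}
then $P$ has a completion if and only if it is admissible. For $s=n$, this is the case if and only if \eqref{par} holds and
\begin{equation}\label{hall}
(n-r-1)|I|\le\sum_{\ell\in[k]}\min\{\sigma_\ell,\mu_I(\ell)\}\qquad\forall I\subseteq[n]\setminus[r].
\end{equation}
\end{theorem}

For latin squares the conditions are as simple as those of Theorem \ref{classical}, and the tail is unrestricted.

\begin{corollary}\label{latin}
For every $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$, $r\le(1/4-\eps)n$ and $r\le s\le n$. Let $L$ be a symmetric $r\times s$ latin rectangle on $[n]$ in which $\ell$ occurs $f_\ell$ times.
\begin{enumerate}
\item[\textup{(i)}] $L$ extends to a symmetric latin square of order $n$ with tail $D$ if and only if, for all $\ell$,
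\[
f_\ell\ge r+s-n+|\{j>s:D_j=\ell\}|\quad\text{and}\quad e_\ell+d_\ell\equiv n\pmod2 .
\]
\item[\textup{(ii)}] $L$ extends to a symmetric latin square of order $n$ if and only if $f_\ell\ge r+s-n$ for all $\ell$ and at least $r$ symbols satisfy $e_\ell\equiv n\pmod2$.
\end{enumerate}
\end{corollary}

Theorem \ref{BHthm} needs no hypothesis like \eqref{hyp}. Once $r<s$ is allowed, some hypothesis is unavoidable.

\begin{theorem}\label{neg}
Let $s=n$.
\begin{enumerate}
\item[\textup{(i)}] Fix $(3-\sqrt3)/4<\alpha\le1/3$. For large even $n$ and $r=\lfloor\alpha n\rfloor$, there are a symmetric latin rectangle $L$ and a tail with all $d_\ell\le4$ such that $P$ is admissible, but no symmetric latin square of order $n$ contains $L$.
\item[\textup{(ii)}] It is NP-complete to decide whether a symmetric $r\times n$ latin rectangle extends to a symmetric latin square of order $n$.
\item[\textup{(iii)}] For each fixed $\eps>0$, the corresponding problem for $\brho$-latin rectangles is NP-complete even if $r\le n^\eps$.
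\end{enumerate}
Parts \textup{(ii)} and \textup{(iii)} hold with or without a prescribed tail.
\end{theorem}

\begin{remark}
By (ii), Problem \ref{prob} has no good characterization in general unless $\mathrm{NP}=\mathrm{coNP}$. By (iii), taking $r$ small does not remove the need for a condition on $\brho$. By (i), the coefficient $4$ in \eqref{hyp} cannot be lowered below $2+2/\sqrt3\approx3.155$. We have not determined the best coefficient.
\end{remark}

When $r=s$, all the unfilled rows are alike and can be amalgamated. When $r<s$, the rows below $L$ each have their own forbidden symbols, and a different method is needed. We first find a fractional completion, as a mixture of explicit arrays indexed by permutations; this is the main new step. We then decide at random which symbols each row receives, and arrange them by iterative absorption. The absorption follows the scheme of \cite{BKLOT,Min}. Linear programming duality is also the starting point of the recent work on fractional triangle decompositions \cite{DP,HC,ABLP}, and shifting dual weights by potentials appears in \cite{ABLP}.

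Section \ref{pre} lists our tools. Theorems \ref{main} and \ref{neg} are proved in Sections \ref{proofmain} and \ref{proofneg}. Section \ref{cors} contains the corollaries and some open problems.

\section{Prerequisites}\label{pre}

We write $x^+=\max\{x,0\}$, and $x=y\pm z$ for $|x-y|\le z$. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$ and the constants to the right of $b$. We use without reference the theorems of Hall, K\"onig and Dirac, the integrality of network flows, and the inequalities of Chernoff and McDiarmid.

We also use Egerv\'ary's theorem, which is duality for the assignment problem. It says that by adding constants to the rows and columns of a real square matrix $g$, one can make $g$ non-negative with $g(u,\pi(u))=0$ for all $u$, for some permutation $\pi$.

The next lemma is a special case of a theorem of Ehard, Glock and Joos.

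\begin{lemma}[{\cite[Theorem 1.2]{EGJ}}]\label{nibble}
Let $\Delta$ be large. Consider a $3$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\Delta^4$ edges, any two of which share at most one vertex. Let $\mathcal E$ be a family of at most $\Delta^2$ sets of edges, each of size at least $\Delta^{3/2}$. Then some matching contains $(1\pm\Delta^{-1/900})|E|/\Delta$ edges of every $E\in\mathcal E$.
\end{lemma}

Only Theorem \ref{neg} needs detachments. An \emph{$i$-loop} contributes $i$ to the degree of its vertex.

\begin{lemma}[{special case of \cite[Theorem 4.1]{Ba12}}]\label{detach}
Let $\alpha$ be a vertex of an edge-colored multigraph. Suppose that $\alpha$ has $r$ $1$-loops, $\binom r2$ $2$-loops, $r$ edges to each other vertex, and degree $r$ in each color. Then $\alpha$ can be split into $r$ vertices, each of which has one $1$-loop, one edge to every other vertex, and degree $1$ in each color.
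\end{lemma}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Reduction to edge-coloring}\label{reduction}

We derive Theorem \ref{main} from the following statement.

\begin{theorem}\label{graph}
Fix $\eps,\Delta>0$ and let $m$ be large. Let $G$ be a graph on an $m$-set $V$ with minimum degree at least $m-\Delta$, and let $3h+\eps m\le m$. For $v\in V$ let $F_v\subseteq[k]$ have size at most $h$, and for $\ell\in[k]$ let $\tau_\ell\ge2h+\eps m$ be even. Suppose that there are sets $N_v\subseteq[k]\setminus F_v$ with $|N_v|=\deg_G(v)$ such that each $\ell$ lies in exactly $\tau_\ell$ of them. Then $G$ has a proper edge-coloring in which $\tau_\ell/2$ edges have color $\ell$, and no edge at $v$ has its color in $F_v$.
\end{theorem}

Admissibility was shown to be necessary in the introduction. Suppose that $P$ is admissible, and put $c=n-s$. Since $P$ has $2rc+(n-r)(n-r-1)$ empty cells, the non-negative integers $\sigma_\ell-2a_\ell-b_\ell$ have sum $c(n-r-1)$. Form a bipartite multigraph between the symbols and the following nodes, each of degree $c$:
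\begin{itemize}
\item the rows $i\in[r]$, with their edges in $\Theta$;
\item a node $0$, with one edge to $D_j$ for each $j>s$;
\item $n-r-1$ extra nodes, which together have $\sigma_\ell-2a_\ell-b_\ell$ edges to $\ell$.
\end{itemize}
Symbol $\ell$ has degree $c-c_\ell+\sigma_\ell-a_\ell-b_\ell\le c$. By K\"onig's theorem the edges split into $c$ matchings $M_{s+1},\dots,M_n$, each covering all the nodes. Number them so that $M_j$ joins $0$ to $D_j$.

For $i\le r$ and $j>s$, write the partner of $i$ in $M_j$ in cells $(i,j)$ and $(j,i)$. The first $r$ rows and columns are now full. For $j>s$ let $N_j$ be the set of partners of the extra nodes in $M_j$, and for $r<j\le s$ let $N_j$ be the neighborhood of $j$ in $\Theta$. Let $F_j$ consist of the $r+1$ symbols now in row $j$. Then $|N_j|=n-r-1$ and $N_j\cap F_j=\emptyset$. Symbol $\ell$ lies in $\tau_\ell:=\sigma_\ell-2a_\ell$ of the sets $N_j$. This number is even, and it is the number of occurrences of $\ell$ still to be placed, so
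\begin{equation}\label{tau}
\tau_\ell\ge\rho_\ell-d_\ell-2r .
\end{equation}

So far \eqref{hyp} has not been used. It gives $\tau_\ell\ge2r+\eps n$, and also $m:=n-r\ge3r+\eps n$, because $\rho_\ell\le n$. Apply Theorem \ref{graph} to the complete graph on $[n]\setminus[r]$, with $h=r+1$ and with $\eps/2$ in place of $\eps$. The resulting coloring fills the remaining cells.

If $s=n$, then $a_\ell=c_\ell=0$ and \eqref{sym} says that $\deg_\Theta(\ell)=\sigma_\ell$. As $\sum_\ell\sigma_\ell=(n-r)(n-r-1)$, the max-flow min-cut theorem shows that $\Theta$ exists if and only if \eqref{hall} holds. It remains to prove Theorem \ref{graph}.

\subsection{A fractional coloring}

In this subsection and the next we assume the hypotheses of Theorem \ref{graph}, and implied constants depend only on $\eps$ and $\Delta$. Note that $\tau_\ell\le m$ and $k\le m/\eps$.

A \emph{selection} is a $V\times[k]$ matrix $x$ with entries in $[0,1]$, row sums $\deg_G(v)$ and column sums $\tau_\ell$, such that $x_{v\ell}=0$ for $\ell\in F_v$. The sets $N_v$ give one selection. Fix the least integer $t$ with $2^t\ge16/\eps^2$.

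\begin{lemma}\label{close}
There is a selection $x$, all of whose entries are multiples of $2^{-t}$, such that
\begin{equation}\label{rows}
\sum_\ell(x_{u\ell}-x_{v\ell})^+\le h+\eps m/4\qquad\forall u,v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Take a selection that minimizes $\sum x_{v\ell}^2$. Suppose that $x_{u\ell}>x_{v\ell}$ for some $\ell\notin F_v$, and $x_{v\ell'}>x_{u\ell'}$ for some $\ell'\notin F_u$. Moving a small amount from $x_{u\ell}$ to $x_{v\ell}$, and the same amount from $x_{v\ell'}$ to $x_{u\ell'}$, would decrease the sum of squares. So one of the sums $\sum_\ell(x_{u\ell}-x_{v\ell})^+$ and $\sum_\ell(x_{v\ell}-x_{u\ell})^+$ has at most $h$ non-zero terms. The two sums differ by at most $\Delta$, so both are at most $h+\Delta$.

By integrality of flows, the entries of $2^tx$ can be rounded up or down without changing any row or column sum. This increases the left side of \eqref{rows} by at most $2k2^{-t}\le\eps m/8$.
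\end{proof}

Fix such an $x$. For every non-empty $U\subseteq V$ with $|U|\le4$, \eqref{rows} gives
\begin{equation}\label{four}
\sum_\ell\min_{u\in U}x_{u\ell}\ge m-\Delta-3(h+\eps m/4)\ge\eps m/5 .
\end{equation}

\begin{lemma}\label{frac}
Let $\lambda=\eps^2/4$. There are symmetric $V\times V$ matrices $W_1,\dots,W_k$ such that, for all $u,v,\ell$,
\[
\sum_{v'}W_\ell(u,v')=x_{u\ell},\qquad\sum_{\ell'}W_{\ell'}(u,v)=1+o(1),\qquad\frac{\lambda x_{u\ell}x_{v\ell}}m\le W_\ell(u,v)=O\Big(\frac1m\Big).
\]
\end{lemma}

\begin{proof}
For a permutation $\pi$ of $V$, put $y_{u\ell}=\min\{x_{u\ell},x_{\pi(u)\ell}\}$ and $Y_\ell=\sum_uy_{u\ell}\le\tau_\ell$. Define
\[
W^\pi_\ell(u,v)=\frac1{\tau_\ell}\Big(x_{u\ell}x_{v\ell}-(1-\lambda)\,y_{u\ell}\,y_{\pi^{-1}(v)\ell}+(1-\lambda)\,Y_\ell\,y_{u\ell}\,\mathbf 1_{v=\pi(u)}\Big).
\]
The last two terms cancel in every row sum and every column sum. Hence row $u$ and column $u$ of $W^\pi_\ell$ both have sum $x_{u\ell}$. Since $y_{u\ell}\le x_{u\ell}$ and $y_{\pi^{-1}(v)\ell}\le x_{v\ell}$, we have
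\begin{equation}\label{bounds}
\lambda x_{u\ell}x_{v\ell}/m\le W^\pi_\ell(u,v)\le1/(\eps m)+\mathbf 1_{v=\pi(u)} .
\end{equation}
Moreover,
\[
x_{u\ell}x_{v\ell}-y_{u\ell}y_{\pi^{-1}(v)\ell}\le(x_{u\ell}-x_{\pi(u)\ell})^++(x_{v\ell}-x_{\pi^{-1}(v)\ell})^+ .
\]
Let $\Phi^\pi=\sum_\ell W^\pi_\ell$. For $v\ne\pi(u)$, \eqref{rows} and $2h+\eps m\le\tau_\ell\le m$ now give
\begin{equation}\label{off}
\Phi^\pi(u,v)\le\frac{2h+\eps m/2}{2h+\eps m}+\frac\lambda\eps\le1-\frac\eps4 .
\end{equation}

Let $J(u,v)=\deg_G(u)\deg_G(v)/\sum_{v'}\deg_G(v')=1+o(1)$. The matrix $J$ has the same row and column sums as each $\Phi^\pi$. We claim that $J$ is a convex combination of the matrices $\Phi^\pi$. If not, some matrix $g$ satisfies $\langle g,\Phi^\pi\rangle>\langle g,J\rangle$ for all $\pi$, where $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Adding a constant to a row or column of $g$ changes both sides equally. So by Egerv\'ary's theorem we may assume that $g\ge0$ and that $g$ vanishes along some permutation $\pi$. For this $\pi$, \eqref{off} gives $\langle g,\Phi^\pi\rangle\le\langle g,J\rangle$, a contradiction.

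Thus there is a random permutation $\pi$ with $\mathbb E\,\Phi^\pi=J$. By \eqref{four} and the Cauchy--Schwarz inequality,
\[
\Phi^\pi(u,\pi(u))\ge\frac{1-\lambda}m\sum_{u'}\sum_\ell y_{u\ell}y_{u'\ell}\ge(1-\lambda)\frac{(\eps m/5)^2}k=\Omega(m).
\]
Therefore $\mathbb P(\pi(u)=v)=O(1/m)$ for all $u,v$. By \eqref{bounds}, we may take $W_\ell$ to be the average of $\mathbb E\,W^\pi_\ell$ and its transpose.
\end{proof}

\subsection{Choosing the colors at each vertex}

A \emph{system} is a graph $H$ on $V\cup K$ in which $K$ is independent. We call the elements of $V$ \emph{vertices}, those of $K$ \emph{colors}, and both of them \emph{points}. From now on a \emph{triangle} consists of two vertices and a color, pairwise adjacent, and a \emph{clique} is a set of pairwise adjacent vertices. A \emph{decomposition} is a partition of the edges into triangles. The \emph{defect} of $H$ is the largest difference between the number of neighbors of a vertex in $V$ and in $K$. We call $H$ \emph{divisible} if its defect is $0$ and every color has even degree. Removing the edges of a triangle preserves divisibility.

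Suppose that each triangle has a weight. A set $X$ of points is \emph{$(m,\delta,\eta)$-typical} for $H$ if:
\begin{enumerate}
\item[(T1)] $|X\cap V|=(1\pm\eta)m$, $|X|\le m/\delta$, and every vertex has at most $\eta m$ non-neighbors in $X\cap V$;
\item[(T2)] every color has at least $\delta m$ neighbors in $X$, and every clique of at most four vertices has at least $\delta m$ common neighbors in $X\cap K$;
\item[(T3)] for every edge, the triangles that contain it and have their third point in $X$ have total weight $(1\pm\eta)m$.
\end{enumerate}
We call $H$ \emph{$(m,\delta,\eta)$-regular} if all weights lie in $[\delta,1/\delta]$ and $V\cup K$ is $(m,\delta,\eta)$-typical. The following is proved in Section \ref{absorb}.

\begin{theorem}\label{decomp}
If $1/m\ll\eta\ll\delta$, then every divisible $(m,\delta,\eta)$-regular system has a decomposition.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{graph}]
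Put $w(u,v,\ell)=mW_\ell(u,v)/(x_{u\ell}x_{v\ell})$ if $x_{u\ell}x_{v\ell}>0$. Otherwise $W_\ell(u,v)=0$, and we put $w(u,v,\ell)=0$. As non-zero entries of $x$ are at least $2^{-t}$, the non-zero values of $w$ lie between two positive constants.

\emph{Rounding.} We round $x$ along cycles, in the manner of dependent rounding \cite{GKPS}, in rounds $i=t,t-1,\dots,1$. At the start of round $i$ all entries are multiples of $2^{-i}$. The odd multiples form a bigraph between $V$ and $[k]$ in which every degree is even. Split this bigraph into cycles. Around each cycle alternately add and subtract $2^{-i}$, choosing one of the two ways to do so uniformly and independently. The outcome is a selection $z$ with entries $0$ and $1$, and $z_{v\ell}=0$ whenever $x_{v\ell}=0$.

Call a pair $\{u,v\}$ \emph{bad} if, in some round, the entries $(u,\ell)$ and $(v,\ell)$ lie on a common cycle for more than $\sqrt m$ colors $\ell$. In a given round, each entry $(u,\ell)$ shares a cycle with at most one other entry of its column. So each vertex is in $O(\sqrt m)$ bad pairs.

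Consider a function of the matrix of one of the forms
\[
\sum_v\beta_vz_{v\ell}\qquad\text{or}\qquad\sum_\ell\beta_\ell\prod_{u\in U}z_{u\ell}\quad(|U|\le4),
\]
with fixed coefficients of size $O(1)$. In one round its change depends on $O(m)$ independent choices. Each choice has effect $O(1)$, since a cycle uses at most two entries of any row or column. The conditional mean of the change is $0$ for the first form. For the second form it is $O(\sqrt m)$ unless that round makes a pair in $U$ bad, because a product of entries on distinct cycles keeps its mean. By McDiarmid's inequality, with probability $1-\exp(-\Omega(m^{1/3}))$ the values at $x$ and $z$ differ by $O(m^{2/3})$, or else $U$ contains a bad pair.

By a union bound, \eqref{four} and Lemma \ref{frac}, we can fix $z$ such that
\begin{align}
\sum_\ell\prod_{u\in U}z_{u\ell}&=\Omega(m)&&\text{if $|U|\le4$ and $U$ contains no bad pair},\label{z1}\\
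\sum_\ell w(u,v,\ell)z_{u\ell}z_{v\ell}&=(1+o(1))m&&\text{if $u\ne v$ and $\{u,v\}$ is not bad},\label{z2}\\
\sum_vw(u,v,\ell)z_{v\ell}&=(1+o(1))m&&\text{if }z_{u\ell}=1.\label{z3}
\end{align}
From now on let $N_v=\{\ell:z_{v\ell}=1\}$.

\emph{The bad edges.} We color the bad edges $uv$ of $G$ one at a time, and cross out elements of the sets $N_v$ as we go. The notation $N_v$ always refers to the original set. If $|N_u\cap N_v|\ge m/20$, give $uv$ a color from $N_u\cap N_v$ and cross it out at $u$ and $v$.

Otherwise $C=N_u\setminus(N_v\cup F_v)$ has at least $0.6m$ elements, as $h\le m/3$. Hence
\[
\sum_{u'}|N_{u'}\cap C|=\sum_{\ell\in C}\tau_\ell\ge m(h+0.6\eps m).
\]
So at least $\eps m/4$ vertices $u'$ satisfy $|N_{u'}\cap C|\ge h+\eps m/4$. For each such $u'$ we have $|N_v\setminus N_{u'}|\ge|N_{u'}\setminus N_v|-\Delta\ge h+\eps m/5$. We may therefore choose in turn, each in $\Omega(m)$ ways,
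\[
u',\qquad\ell\in N_{u'}\cap C,\qquad\ell'\in N_v\setminus(N_{u'}\cup F_{u'}),\qquad v'\text{ with }\ell'\in N_{v'} .
\]
Color $uv$ with $\ell$ and $u'v'$ with $\ell'$. Cross out $\ell$ at $u$ and $u'$, and cross out $\ell'$ at $v$ and $v'$.

In both cases we avoid choosing a vertex or color that is already on $m^{3/4}$ colored edges. There are only $O(m^{3/4})$ of these, because there are $O(m^{3/2})$ bad edges. Thus every vertex and color is on $O(m^{3/4})$ colored edges throughout. We also require that $u,v,u',v'$ are distinct, that $u'v'$ is an uncolored edge of $G$ which is not bad, that nothing is crossed out twice, and that the coloring stays proper. These requirements exclude $O(m^{3/4})$ options at each choice, so the process can be completed.

Let $H$ be the system on $V\cup[k]$ consisting of the uncolored edges of $G$ and the pairs $v\ell$ for which $\ell\in N_v$ has not been crossed out. Each colored edge removes one color at each of its ends, and removes its own color at two vertices. So $H$ is divisible. By \eqref{z1}--\eqref{z3}, $H$ with the weights $w$ is $(m,\delta,o(1))$-regular for some constant $\delta>0$. Take a decomposition given by Theorem \ref{decomp}, and for each of its triangles $uv\ell$ color $uv$ with $\ell$. A color placed at $v$ earlier is either crossed out at $v$ or not in $N_v$, so the whole coloring is proper. It avoids the sets $F_v$ and uses $\ell$ exactly $\tau_\ell/2$ times.
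\end{proof}

\subsection{Absorption}\label{absorb}

In this subsection implied constants depend only on $\delta$. The \emph{load} of an edge is the total weight of the triangles containing it. In an $(m,\delta,\eta)$-regular system, counting the weight at a vertex in two ways shows that the defect is $O(\eta m)$. The first lemma shows that the accuracy of an approximate decomposition is governed by the defect rather than by $\eta$.

\begin{lemma}\label{approx}
Let $\eta\ll\delta$ and $1/m\ll\xi,\eta$. If $H$ is $(m,\delta,\eta)$-regular with defect at most $\xi m$, then there are edge-disjoint triangles that cover all but $O(\xi m)$ edges at each point.
\end{lemma}

\begin{proof}
We first note the following. Let $S\subseteq V$ with $|S|\ge\delta m$, and let $e:S\to\mathbb R$. Then there is a function $\varphi$ on the edges of $H[S]$ with $\sum_v\varphi(uv)=e(u)$ for all $u\in S$ and $|\varphi|=O(\max|e|/m)$. Indeed, for each $u$ average, over the $\Omega(m^2)$ cliques $uab$ in $S$, the function equal to $e(u)/2$ on $ua$ and $ub$ and to $-e(u)/2$ on $ab$. Then sum over $u$.

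For each color $\ell$, apply this to its neighborhood with $e(u)=m-\mathrm{load}(u\ell)$, and add $\varphi(uv)$ to the weight of $uv\ell$. Weights change by $O(\eta)$, and every edge at a color now has load exactly $m$.

On the edges of $H[V]$, the function $m-\mathrm{load}$ is $O(\eta m)$. Its sum at each vertex is at most $m$ times the defect in absolute value. Applying the observation with $S=V$, we write this function as $\varphi+f_0$, where $|\varphi|=O(\xi m)$, $|f_0|=O(\eta m)$, and $f_0$ has sum $0$ at each vertex.

For an ordered clique $(u,v,a,b)$ let $\chi_{uvab}=\mathbf 1_{uv}-\mathbf 1_{va}+\mathbf 1_{ab}-\mathbf 1_{bu}$. Any multiple of $\chi_{uvab}$ can be added to the loads by spreading it evenly over the at least $\delta m$ common colors of the clique. This does not change the load of any edge at a color. For a function $f$ on the edges of $H[V]$ with zero vertex sums, put
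\[
Tf=\frac1{2m^2}\sum_{(u,v,a,b)}f(uv)\chi_{uvab}.
\]
Fix an edge. The terms in which it plays the role of $uv$ contribute $1\pm O(\eta)$ times its value under $f$. For each of the other three roles, the contribution would be $0$ if the two remaining vertices ranged over all of $V^2$, with $f=0$ on non-edges. Only $O(\eta m^2)$ of these pairs fail to give a clique. Hence $\|f-Tf\|_\infty\le\|f\|_\infty/2$, and $f-Tf$ again has zero vertex sums.

It follows that $f_0=\sum_{j\ge0}T(I-T)^jf_0$. So $f_0$ can be added to the loads while changing each weight by $O(\|f_0\|_\infty/m)=O(\eta)$. All weights now lie in $[\delta/2,2/\delta]$, and all loads are $(1\pm O(\xi))m$.

Keep each triangle independently with probability $\delta/2$ times its weight. With high probability every edge lies in $(1\pm O(\xi))\delta m/2$ kept triangles. Regard the kept triangles as triples of edges, and apply Lemma \ref{nibble} with one set $E$ for each point, consisting of the kept triangles through it. A point of degree $d$ is then in at least $(1-O(\xi))d/2$ triangles of the matching.
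\end{proof}

\begin{lemma}\label{cover}
Let $\eta,1/m\ll p\ll\gamma\ll\delta$. Let $H$ be $(m,\delta,\eta)$-regular, let $X$ be $(\gamma m,\delta,\eta)$-typical for $H$, and let $X'\subseteq X$ with $|X'|\le\gamma^2m/\delta$. Let $H'$ be divisible, with $H[X]\subseteq H'\subseteq H$, and suppose that $H-H'$ has maximum degree at most $\sqrt p\,m$. Then $H'$ has edge-disjoint triangles that cover all of $H'-H[X]$, no edge of $H[X']$, and at most $\sqrt p\,\gamma m$ edges of $H[X]$ at each point.
\end{lemma}

\begin{proof}
Choose $\xi$ with $\eta,1/m\ll\xi\ll p$, and put $\nu=p\gamma m$. Call a point \emph{outer} if it is not in $X$, and call an edge of $H'$ \emph{crossing} if it has exactly one end in $X$.

\emph{A reserve.} By (T1), (T3) and double counting, every vertex has $(1\pm O(\eta))\gamma m$ neighbors in each of $X\cap V$ and $X\cap K$ in $H$. Hence, at each vertex $v$, the numbers of crossing edges to $V$ and to $K$ have ratio $1\pm\gamma$. Let $p_v$ be $p$ times this ratio. Form $R$ by taking crossing edges independently: those inside $V$ with probability $p$, and those of the form $v\ell$ with probability $p_v$. The expected numbers of $R$-neighbors of $v$ in $V$ and in $K$ are then equal.

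For an outer point $z$, let $R(z)$ be its neighborhood in $R$. Let $\Lambda_z$ be the graph on $R(z)$ whose edges form triangles with $z$, each edge having the weight of its triangle. By typicality and Chernoff's inequality, we can fix $R$ with the following properties.
\begin{enumerate}
\item[(a)] $R$ has defect at most $\xi m/2$ and maximum degree $O(pm)$. Distinct outer points $z,z'$ satisfy $|R(z)\cap R(z')|=O(p^2m)$ and $|R(z)\cap X'|=O(\gamma\nu)$.
\item[(b)] Each edge of $H'-H[X]$ lies in $\Omega(p^2\gamma m)$ triangles whose third point is in $X\setminus X'$ and whose other two edges are in $R\cup H[X]$.
\item[(c)] If $z$ is an outer color, then $|R(z)|\ge\delta\nu/2$.
\item[(d)] If $z$ is an outer vertex, then $|R(z)|=O(\nu)$ and the total weight at each point of $\Lambda_z$ is $(1\pm O(\gamma))\nu$. Any two vertices of $R(z)$ that are adjacent in $H$ have at least $3\delta\nu/4$ common neighbors in $\Lambda_z$.
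\end{enumerate}

\emph{Edges outside the reserve.} The system $H''=H'-H[X]-R$ arises from $H$ by deleting $O(\gamma m)$ edges at each point, so it is $(m,\delta/2,O(\gamma))$-regular. Its defect is at most $\xi m$, because $H'$ has defect $0$ and $H[X]$ has defect $O(\eta m)$. Lemma \ref{approx} covers all but $O(\xi m)$ edges of $H''$ at each point.

Cover the remaining $O(\xi m^2)$ edges of $H''$ one at a time by edge-disjoint triangles from (b), never choosing a third point that has already been chosen $\sqrt\xi\,m$ times. These triangles use $O(\sqrt\xi\,m)$ edges at each point. So only $O(\sqrt\xi\,m)$ candidates are excluded at any step, and a choice is always available.

\emph{Matchings in the links.} The uncovered edges at an outer point $z$ now go to a set $B_z\subseteq R(z)$, with $|R(z)\setminus B_z|=O(\sqrt\xi\,m)$. By divisibility, $|B_z|$ is even if $z$ is a color, and $B_z$ has equally many vertices and colors if $z$ is a vertex. Put $q=\lfloor p^{4/3}m\rfloor$. Let $\Lambda$ be obtained from $\Lambda_z[B_z]$ by deleting the edges inside $X'$ and any further subgraph of maximum degree at most $3q$. Each point of $B_z$ has then lost $O(\gamma\nu)$ of its edges in $\Lambda_z$.

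We claim that $\Lambda$ has a perfect matching. If $z$ is a color, this follows from (c), (T1) and Dirac's theorem. Let $z$ be a vertex. Then $\Lambda$ is a balanced bigraph with weight $(1\pm O(\gamma))\nu$ at each point, so its minimum degree is at least $\delta\nu/2$. Suppose that a set $A\subseteq Y:=B_z\cap V$ has a neighborhood $N$ in $\Lambda$ with $|N|<|A|$. Then $|A|\ge\delta\nu/2$. Also $|Y\setminus A|\ge\delta\nu/2$, since some color of $B_z$ is not in $N$. By (T1), each vertex of $Y\setminus A$ is adjacent in $H$ to a vertex of $A$, so by (d) it has at least $\delta\nu/2$ neighbors in $N$. The weight between $Y\setminus A$ and $N$ is therefore at least $\delta^3\nu^2/4$. But this weight equals the weight at $N$ minus the weight at $A$, which is at most $O(\gamma\nu^2)$. This contradiction proves the claim, by Hall's theorem.

\emph{Making the matchings disjoint.} We use the random procedure of \cite{Min}, treating the outer points in turn. On reaching $z$, stop if the matchings chosen so far have more than $q$ edges inside $B_z$ at some point. Otherwise the claim gives $q$ edge-disjoint perfect matchings of $\Lambda_z[B_z]$ that avoid $H[X']$ and all edges already used. Choose one of them uniformly at random.

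Fix $z$ and $y\in B_z$. By (a), $y$ lies in $O(pm)$ sets $B_{z'}$. For each $z'\ne z$ among these, the conditional probability that $y$ is matched into $B_z$ is $O(p^2m/q)=O(p^{2/3})$. The number of times this happens is dominated by a binomial variable with mean $O(p^{5/3}m)\le q/2$. By Chernoff's inequality and a union bound, with high probability we never stop.

Joining each $z$ to its matching gives triangles that cover all remaining edges at outer points. In total we have used $O(pm)\le\sqrt p\,\gamma m$ edges of $H[X]$ at each point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
Choose constants with $\eta\ll1/M\ll p\ll\gamma\ll\delta$. Put $m_i=\gamma^im$, and let $j$ be the largest index with $m_j\ge M$. Let $X_0=V\cup K$. For $i<j$, form $X_{i+1}$ by keeping each point of $X_i$ with probability $\gamma$. By Chernoff's inequality this can be done so that the parameters $\delta$ and $\eta$ in (T1)--(T3) worsen by at most $m_i^{-1/3}$ at step $i$. Since $\sum_{i<j}m_i^{-1/3}=O(M^{-1/3})$, each $X_{i+1}$ is $(m_{i+1},\delta/2,M^{-1/4})$-typical for $H[X_i]$. The size of $X_j$ is at most $2M/(\gamma\delta)$. Put $X_{j+1}=\emptyset$.

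For each divisible subgraph $Q$ of $H[X_j]$ we construct a subgraph $A_Q$ of $H-H[X_1]$ such that both $A_Q$ and $A_Q\cup Q$ have decompositions. Every point called \emph{new} below is chosen outside $X_1$ and is different from all points chosen before, for any $Q$. Every new vertex is chosen adjacent to all vertices of $X_j$ and to all earlier new vertices. The number of points needed is bounded in terms of $M$, $\gamma$ and $\delta$, and $|X_1|=O(\gamma m)$. So (T1) and (T2) permit all the choices.

Pair up the neighbors in $Q$ of each color $\ell$. For each pair $\{u,v\}$ choose new vertices $u',v'$ adjacent to $\ell$. Call $u'v'$ red, call $uu'$ and $vv'$ blue, and call all edges of $Q$ inside $V$ red. As $Q$ has defect $0$, each vertex is on equally many red and blue edges. These edges therefore split into closed trails that alternate between red and blue.

For each such trail $x_1\dots x_{2q}$ choose new vertices $y_1,\dots,y_{2q},z$, and form the $4$-cycles
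\[
x_ix_{i+1}y_{i+1}y_i\quad(1\le i\le2q),\qquad zy_{2i-1}y_{2i}y_{2i+1}\quad(1\le i\le q),
\]
with indices modulo $2q$. Mark the sides of each $4$-cycle alternately red and blue. In a cycle of the first kind, let $x_ix_{i+1}$ keep its mark from the trail. In a cycle of the second kind, give $y_{2i-1}y_{2i}$ the mark opposite to that of $x_{2i-1}x_{2i}$. Every side that is not a trail edge is then red in one $4$-cycle and blue in exactly one other. The vertices of each $4$-cycle form a clique, so we can choose for it a new color adjacent to all four of them.

Let $A_Q$ consist of the sides of the $4$-cycles that are not in $Q$, the four edges at each new color, and the edges $u'\ell,v'\ell$. The triangles $u'v'\ell$, together with the triangles formed by each new color and the two blue sides of its $4$-cycle, decompose $A_Q$. The triangles $uu'\ell$ and $vv'\ell$, together with the triangles formed by each new color and the two red sides of its $4$-cycle, decompose $A_Q\cup Q$.

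The graphs $A_Q$ are edge-disjoint. Removing all of them from $H$ leaves a divisible system that contains $H[X_1]$ and has lost a bounded number of edges. For $i=0,\dots,j-1$, apply Lemma \ref{cover} to $H[X_i]$ with $X=X_{i+1}$, $X'=X_{i+2}$, and $H'$ the graph of edges not yet removed or covered. The conclusion of each application gives the hypothesis of the next. At the end, the remaining edges form a divisible subgraph $Q$ of $H[X_j]$. Decompose $A_Q\cup Q$, and decompose $A_{Q'}$ for every $Q'\ne Q$.
\end{proof}

This completes the proofs of Theorems \ref{graph} and \ref{main}.

\section{Proof of Theorem \ref{neg}}\label{proofneg}

We first record what admissibility means for latin squares, for any $s$. If $k=n$, then \eqref{deg} forces $\Theta$ to join each row to all the symbols it misses. With $f_\ell$ as in Corollary \ref{latin}, we get
\[
\sigma_\ell=n-2f_\ell+e_\ell-d_\ell,\qquad a_\ell=r-f_\ell,\qquad\sigma_\ell-a_\ell-b_\ell=c_\ell .
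\]
So $P$ is admissible exactly when the conditions of Corollary \ref{latin}(i) hold. For $s=n$ only the parity condition remains.

\medskip\noindent\emph{Part} (i). Put $m=n-r$, and let $x$ be an even integer with $x=m/\sqrt3+O(1)$. Then $x\ge r$. Put $y=m-x$ and $q=r+y$, so that $q=n-x$ is even. Use the symbols $\mathbb Z_q$ together with a set $Z$ of $x$ further symbols. Let $L_{ij}=i+j\in\mathbb Z_q$ for $j\le q$, and fill the last $x$ columns of $L$ with $r$ rows of a latin square on $Z$.

Let $D_j=2j\in\mathbb Z_q$ for $r<j\le q$, and let the last $x$ terms of $D$ consist of $x/2$ symbols of $\mathbb Z_q$, each taken twice. Every symbol occurs twice or not at all on the diagonal of the addition table of $\mathbb Z_q$. Hence $d_\ell\le4$ and $e_\ell+d_\ell$ is even for all $\ell$, so $P$ is admissible.

Suppose that a symmetric latin square contains $L$. Consider its $xy$ cells in the last $x$ rows and in columns $r+1,\dots,q$. Each of these rows begins with $r$ symbols of $Z$, so it has room for only $x-r$ more. Each of these columns begins with $r$ symbols of $\mathbb Z_q$, so it has room for only $y$ more. Thus $xy\le x(x-r)+y^2$, which gives
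\[
r\le3x-3m+m^2/x=(2\sqrt3-3+o(1))m .
\]
This is false for large $n$ when $\alpha>(3-\sqrt3)/4$.

\medskip\noindent\emph{Part} (ii). All the problems are in NP. We reduce from $3$-edge-colorability of cubic graphs, which is NP-complete \cite{Hol}. Colbourn \cite{Co} proved NP-completeness for arbitrary partial symmetric latin squares; here the filled cells must be whole rows and columns.

Let $\Gamma$ be a simple cubic graph on a set $W$ of size $w$, so $w$ is even. Introduce \emph{special} symbols $\ell$ with sets $S_\ell\subseteq W$ as follows: three symbols with $S_\ell=W$, one with $S_\ell=\{u,v\}$ for each non-edge $uv$, and one with $S_\ell=\{v\}$ for each vertex $v$. Let $k_0$ be their number. Every vertex lies in exactly $w$ of the sets.

Consider a symmetric $W\times W$ array in which row $v$ consists of the symbols $\ell$ with $v\in S_\ell$. The singleton symbols must fill the diagonal, and then each pair symbol must occupy the cells of its own non-edge. So such an array exists if and only if $\Gamma$ is $3$-edge-colorable.

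Take the least even $n\ge\max\{k_0,2w\}$, put $r=n-w$, and add $n-k_0$ symbols with $S_\ell=\emptyset$. Join a vertex $\alpha$ to each $v\in W$ by one edge of each color $\ell$ with $v\notin S_\ell$; there are $r$ such edges for each $v$. To have degree $r$ at $\alpha$, color $\ell$ needs a further $r-w+|S_\ell|$. These numbers have sum $r^2$, and they are odd only for the singleton symbols. Give one $1$-loop to each singleton symbol, give $r-w$ $1$-loops to one symbol with $S_\ell=W$, and make up all remaining degrees with $2$-loops. There are then $r$ $1$-loops and $\binom r2$ $2$-loops.

Lemma \ref{detach} yields a symmetric $r\times n$ latin rectangle whose last $w$ columns are indexed by $W$, and in which column $v$ misses exactly the symbols $\ell$ with $v\in S_\ell$. The detachment can be found in polynomial time, since it is obtained by splitting off one vertex at a time, each step being a flow problem. The rectangle extends to a symmetric latin square if and only if $\Gamma$ is $3$-edge-colorable. Prescribing the singleton symbols as the tail changes nothing.

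\medskip\noindent\emph{Part} (iii). Keep the special symbols and put $r=k_0$. Choose an even $m\ge2w$, polynomially bounded in $w$, such that $n=m+r$ satisfies $r\le n^\eps$. Index the last $m$ rows and columns by a set $V\supseteq W$. By Theorem \ref{classical} there is a symmetric latin square $Q$ on $V$, using a set $B$ of $m$ other symbols, with a subsquare on $W$ whose symbols form a $w$-set $B_0$.

For $v\in W$, fill column $v$ of $L$ with $B_0$ and the $r-w$ special symbols $\ell$ with $v\notin S_\ell$. By K\"onig's theorem these columns can be ordered so that no row repeats a symbol. Fill the rest of $L$ with fresh symbols, all distinct except as symmetry requires. Let $\rho_\ell$ be the number of cells occupied by $\ell$ in $L$ and its transpose, increased by
\begin{itemize}
\item $|S_\ell|$, if $\ell$ is special;
\item the number of occurrences of $\ell$ in $Q$ outside $W\times W$, if $\ell\in B$.
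\end{itemize}
Then $1\le\rho_\ell\le n$ and $\sum_\ell\rho_\ell=n^2$.

If $\Gamma$ is $3$-edge-colorable, we extend $L$ by using the array above on $W\times W$ and $Q$ on the rest of $V\times V$. Conversely, suppose that $L$ extends. Row $v\in W$ has $m$ cells to fill, and only $m$ symbols are available to it: those of $B\setminus B_0$ and the special $\ell$ with $v\in S_\ell$. So it uses all of them. This exhausts the special symbols, so by symmetry their new occurrences all lie in $W\times W$. Hence $\Gamma$ is $3$-edge-colorable. The argument is unchanged if we prescribe the tail, using the singleton symbols on $W$ and the diagonal of $Q$ on $V\setminus W$.\qed

\section{Corollaries and Open Problems}\label{cors}

\begin{proof}[Proof of Corollary \ref{latin}]
(i) As noted at the start of Section \ref{proofneg}, the conditions say that $P$ is admissible, so they are necessary. Assume that they hold, and construct the sets $N_j$ and $F_j$ as in Section \ref{reduction}. By \eqref{tau}, the set $S_\ell=\{j:\ell\in N_j\}$ has even size $\tau_\ell\ge n-2r-d_\ell$.

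Fewer than $1/\eps$ symbols have $d_\ell>\eps n$. Take them in decreasing order of $d_\ell$, and give each one a perfect matching of $S_\ell$ that is edge-disjoint from the earlier ones. This is trivial for the first symbol. Every later one has $d_\ell\le(n-r)/2$, hence $|S_\ell|\ge n/8$, and Dirac's theorem applies. Delete these symbols and their edges from the complete graph on $[n]\setminus[r]$. Each remaining symbol has $\tau_\ell\ge2r+3\eps n$, and $n-r\ge3r+4\eps n$. So Theorem \ref{graph}, with $h=r+1$ and $\Delta=1+1/\eps$, colors the remaining edges.

(ii) Necessity follows from (i), because a tail contains at most $n-r$ different symbols. For sufficiency, Ryser's theorem \cite{Ry} says that the inequalities $f_\ell\ge r+s-n$ allow $L$ to be extended to a latin square, not necessarily symmetric. Keeping its first $r$ rows, we may assume that $s=n$.

Let $q$ symbols satisfy $e_\ell\not\equiv n\pmod2$. Then $q\le n-r$, and $q\equiv n^2-r^2\equiv n-r\pmod2$. Make a list of $n-r$ terms containing each of these symbols once and $(n-r-q)/2$ other symbols twice. Each of the last $n-r$ columns of $L$ contains at most $2r$ terms of the list, and each term lies in at most $r$ of these columns. Since $3r\le n-r$, Hall's theorem arranges the list into a diagonal tail. This tail satisfies the conditions of (i).
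\end{proof}

Bryant and Rodger \cite{BR} studied one-factorizations that are prescribed at two vertices. For large $n$, almost a quarter of the vertices can be prescribed.

\begin{corollary}
Let $\eps>0$, let $n$ be even and large, and let $A$ be a set of at most $(1/4-\eps)n$ vertices of $K_n$. Every proper $(n-1)$-coloring of the edges that meet $A$ extends to a one-factorization of $K_n$.
\end{corollary}

\begin{proof}
Put an $n$th symbol in every diagonal cell, and apply Corollary \ref{latin}(i) with $r=|A|$ and $s=n$. The new symbol has $e_\ell+d_\ell=n$. Every other symbol has $e_\ell$ even and $d_\ell=0$.
\end{proof}

Let $\alpha^*$ be the largest constant that can replace $1/4$ in Corollary \ref{latin}. We have shown that $1/4\le\alpha^*\le(3-\sqrt3)/4$. Our proof needs $r<n/4$ in two places, \eqref{four} and \eqref{off}, and we have not been able to close the gap.

\begin{question}
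Is $\alpha^*=(3-\sqrt3)/4$?
\end{question}

The term $\eps n$ in \eqref{hyp} excludes rare symbols even when $r$ is small.

\begin{question}
Is there a constant $C$ such that every admissible $P$ with $\rho_\ell-d_\ell\ge Cr$ for all $\ell$ has a completion?
\end{question}

Admissibility is a flow condition when $s=r$, when $s=n$, and when $k=n$. In general it need not have this form, because \eqref{sym} weights $a_\ell$ and $b_\ell$ differently.

\begin{question}
Can admissibility be decided in polynomial time for arbitrary $r$, $s$ and $\brho$?
\end{question}

\end{document}
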